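\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mor}{\operatorname{Mor}}

\begin{document}

\title{Rational Equivalence of Rational Curves in Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be a general hypersurface of degree $d\geq 14$ with
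$\frac n2+1\leq d\leq n-2$. We prove that a very general rational curve of any given
degree in $X$ is the only effective $1$-cycle in its rational equivalence class. For curves
of large degree we obtain the same conclusion on every smooth hypersurface with
$\frac n2+1\leq d\leq n$, for the components with irreducible general evaluation fiber.
When $d\leq \frac n2$, all curves of the same degree are conjectured to be rationally
equivalent up to torsion. The proof decomposes the Abel--Jacobi forms of an arbitrary family of curves
into a number of terms which depends on the degree of the curves but not on their genus.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Given a smooth hypersurface $X\subset\PP^n$ of degree
$d$, we write $R_e(X)$ for the scheme of smooth rational curves of degree $e$ in $X$,
and $\CH_1(X)$ for the group of $1$-cycles on $X$ modulo rational equivalence.

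The size of $R_e(X)$ is by now well understood. For general $X$ it is irreducible of
dimension $e(n+1-d)+n-4$. This was proved by Harris, Roth and Starr \cite{hrs} for
$d<\frac{n+1}{2}$, by Beheshti and Kumar \cite{bk} for $d<\frac{2n}{3}$ and $n$ large, and by
Riedl and Yang \cite{ry} for $d\leq n-2$. See \cite{jlr} for curves of higher genus, and
\cite{yu} for lines in arbitrary smooth hypersurfaces. Our subject is the map
$$
R_e(X)\longrightarrow \CH_1(X).
$$
We ask which cycles are rationally equivalent to a given rational curve.

If $d\leq n-1$, then $\CH_1(X)$ is generated by lines \cite{tz}. The Bloch--Beilinson
conjectures relate its size to the group $H^1(X,\Omega_X^{n-2})$, which for $n\geq 4$ vanishes exactly when
$d\leq \frac n2$. In particular they predict the following.

\begin{conjecture}[Paranjape \cite{paranjape}]\label{conj}
If $X\subset\PP^n$ is a smooth hypersurface of degree $d\leq\frac n2$, then any two curves of
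the same degree in $X$ have the same class in $\CH_1(X)\otimes\QQ$.
\end{conjecture}

This is known, for instance, when $n\geq\binom{d+1}{2}$ \cite{elv}. When $d>\frac n2$ and $n\geq 5$, the
method of Mumford \cite{mumford} shows that $\CH_1(X)$ is infinite dimensional
\cite{lewis,schoen}. De Jong and Starr \cite{djs} studied the resulting holomorphic $2$-form on
$R_e(X)$ for a general cubic fourfold, and showed that it is generically nondegenerate for odd $e\geq5$.
Beheshti \cite{beheshti} proved that the sweeping components of $R_e(X)$ are not uniruled when
$\frac{n+1}{2}\leq d\leq n-3$. These last two results concern the deformations of a curve. They do not compare it with
cycles lying in other components of the Chow variety.

We show that, just beyond the range of Conjecture \ref{conj}, the class of a very general rational curve
determines the curve among all effective cycles. Call an irreducible component $M$ of $R_e(X)$
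{\em primitive} if the evaluation map from its universal curve to $X$ is dominant with irreducible general fiber.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq 14$ with $\frac n2+1\leq d\leq n$, and let $M$ be an
irreducible component of $R_e(X)$. Assume one of the following:
\begin{itemize}
\item[(a)] $X$ is general and $d\leq n-2$, so that $M=R_e(X)$, and $e\geq 1$ is arbitrary;
\item[(b)] $X$ is arbitrary, $M$ is primitive, and $e\geq n^3$.
\end{itemize}
Then a very general curve $C$ in $M$ is the only effective $1$-cycle on $X$ which is rationally
equivalent to $C$.
\end{theorem}

Primitive components of arbitrarily large degree exist on every such $X$ (Proposition
\ref{primitive}). The competing cycles in Theorem \ref{main} may be reducible or non-reduced, and their
components may have any genus. They can move in families much larger than $M$, as the sums of $e$
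lines do, so a dimension count cannot give the result. For $0$-cycles on hypersurfaces of large degree,
theorems of this kind are due to Voisin \cite{voisin} and to Chen, Lewis and Sheng \cite{cls}.

Theorem \ref{main} is a consequence of a bound which allows coefficients of either sign.

\begin{theorem}\label{gap}
Let $X$ and $M$ be as in Theorem \ref{main}, and let $C$ be very general in $M$. Suppose that
$$
[C]=n_1[Z_1]+\dots+n_t[Z_t]\quad\text{in }\CH_1(X)\otimes\QQ,
$$
where $n_i\in\QQ$ and the $Z_i$ are integral curves different from $C$. Then
$$
\deg Z_1+\dots+\deg Z_t>\max\Big\{1,\;2-\frac{20}{d-1}\Big\}\, e.
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ and $C$ be as in Theorem \ref{gap}.
\begin{itemize}
\item[(a)] If $D$ is an effective $1$-cycle of degree at most $(\frac12-\frac{10}{d-1})e$, then $C$ is a
component of every effective cycle rationally equivalent to $C+D$.
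\item[(b)] If $D\neq 0,C$ is an effective $1$-cycle, then the class $[C]-[D]$ is not effective.
\end{itemize}
In particular, every smooth hypersurface of degree $d\geq 14$ with $\frac n2+1\leq d\leq n$ carries
non-effective classes of arbitrarily large degree.
\end{corollary}

The single case $n=2d-1$ lies between Conjecture \ref{conj} and Theorem \ref{main}. We do not prove uniqueness
there, nor for $d<14$. In these cases we show that a very general curve is rationally equivalent to only countably many
members of its own family (Theorem \ref{countable}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and Summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}

From now on $X=\{F=0\}\subset\PP^n$ is a smooth hypersurface of degree $d$, with $n\geq 5$ and
$\frac{n+1}{2}\leq d\leq n$. Put
$$
r=n+1-d,\qquad a=d-r,\qquad p=n-2=d+r-3,\qquad q=p-1 .
$$
Thus $K_X\cong\cO_X(-r)$, $r\geq1$ and $a\geq 0$. The inequality $d\geq \frac n2+1$ means $a\geq 1$. We write
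$S=\bigoplus S_j$ for the homogeneous coordinate ring of $\PP^n$. For a sheaf $\cE$ on a variety mapping to $\PP^n$, the twist
$\cE(j)$ always refers to the pull-back of $\cO_{\PP^n}(j)$. The {\em degrees} of a vector bundle on $\PP^1$ are the
degrees of its line bundle summands.

A nonconstant map $f:\PP^1\to X$ is {\em free} if the degrees of $f^*T_X$ are nonnegative, and {\em very free} if they
are positive. We use the following facts from \cite[II.3 and II.7]{kollar}. A free map is unobstructed, its deformations
dominate $X$, and a general one avoids any given subset of codimension $2$. A tree of free curves can be smoothed, keeping
the image of one smooth point fixed. A general deformation of a very free map is an embedding, since $\dim X\geq3$.

Set $Q=T_{\PP^n}(-1)|_X$. We say that $f$ is {\em strongly free} if $f^*(T_X\otimes Q^\vee)$ is globally generated. In other words,
every degree of $f^*T_X$ is at least as large as every degree of $f^*Q$. This is an open condition. It implies that $f$ is very
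free, because $\deg f^*Q>0$.

Next we recall the Abel--Jacobi forms. Fix an isomorphism $\vol:\Lambda^{n-1}T_X\to\cO_X(r)$, and use it to identify
$T_X(-r)$ with $\Omega_X^{q+1}$. Let $\xi\in H^1(X,T_X(-d))$ be the class of the extension
\begin{equation}\label{ext}
0\to T_X(-d)\to T_{\PP^n}(-d)|_X\xrightarrow{\,dF\,}\cO_X\to 0.
\end{equation}
Each $A\in S_a$ gives a class $A\xi\in H^1(X,\Omega_X^{q+1})$.

By a {\em family of curves} over a smooth variety $B$ we mean a smooth projective morphism $\cD\to B$ with connected fibers of dimension one,
together with a morphism $g:\cD\to X$ which is nonconstant on the fibers. Integrating $g^*(A\xi)$ along the fibers gives a holomorphic
$q$-form on $B$, which depends linearly on $A$. At a point $b\in B$ these forms make up a linear functional
$$
\Omega^{\cD}_b:\Lambda^qT_bB\otimes S_a\longrightarrow\CC .
$$
To describe it, let $D$ be the fiber over $b$. Given $u_1,\dots,u_q\in T_bB$, choose local lifts $\tilde u_i$ to sections of
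$T_{\cD}|_D$. The rule
$$
w\longmapsto \vol\big(w,\,dg(\,\cdot\,),\,dg(\tilde u_1),\dots,dg(\tilde u_q)\big)
$$
defines a homomorphism $g^*T_X(-r)|_D\to K_D$ which does not depend on the lifts. With $\Tr:H^1(D,K_D)\to\CC$ the trace, we have, up to a
universal nonzero constant,
\begin{equation}\label{formula}
\Omega_b^{\cD}(u_1\wedge\dots\wedge u_q\otimes A)=\Tr\,\vol\big(A\xi,\,dg(\,\cdot\,),\,dg(\tilde u_1),\dots,dg(\tilde u_q)\big).
\end{equation}

The form on $B$ is also the image of $A\xi$ under the class, in Hodge cohomology, of the cycle $[\cD]$ defined by $\cD\to B\times X$.
This class depends only on the rational equivalence class of the cycle. We obtain Mumford's principle \cite{mumford,bs}:
\begin{equation}\label{mumford}
\sum_i n_i[\cD_i]=0\ \text{ in }\CH_*(B\times X)\otimes\QQ
\quad\Longrightarrow\quad \sum_i n_i\,\Omega_b^{\cD_i}=0\ \text{ for all }b\in B .
\end{equation}

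\subsection{Outline of proof of Theorem \ref{gap}}

Let $T$ be a vector space and $x\in\PP^n$ a point, represented by a vector $\hat x$. We call a functional on $\Lambda^qT\otimes S_a$
{\em elementary with center $x$} if it has the form
$$
w\otimes A\longmapsto A(\hat x)\,\varphi(w),
$$
where $\varphi$ is the pull-back of a volume form on a $q$-dimensional quotient of $T$.

In Section 3 we show that, for any family of curves of degree $\delta$, the functional $\Omega_b^{\cD}$ is a sum of at most $(d-1)\delta$ elementary
ones. The centers are the points where the curve meets a general polar of $X$. By \eqref{mumford}, a relation as in Theorem \ref{gap} therefore writes
the functional $\Omega_C$ of the universal family over $M$ as a sum of at most $(d-1)\sum\deg Z_i$ elementary functionals, none of them centered on $C$.

In Section 4 we compute the ranks of the bilinear forms obtained from $\Omega_C$ by splitting its arguments into two groups. These ranks force any
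decomposition of $\Omega_C$ to have at least $(d-3)e$ terms. In Section 5 we multiply by a relation which holds along $C$ and is nondegenerate at every center.
This almost doubles the bound when the centers avoid $C$, and proves the theorem for strongly free curves. Section 6 supplies such curves.

Computing the forms from the normal bundle sequence follows \cite{djs}, and the vanishing in Lemma \ref{injective} gives the same
numerical range as in \cite{beheshti}. The rank estimates are a skew-symmetric form of the catalecticant method \cite{ik}. Adding up the ranks
obtained from the multiples of a non-zero-divisor is a familiar device for bounding Waring ranks; compare \cite{ccg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polars and families of curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{polar}
Let $\cD\to B$ be a family of curves in $X$, let $D$ be its fiber over $b$, and let $\delta=\deg g^*\cO_X(1)|_D$.
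Let $\Sigma\subset X$ be a closed subset which does not contain $g(D)$. Then $\Omega_b^{\cD}$ is a sum of at most $(d-1)\delta$ elementary
functionals whose centers lie outside $\Sigma$.
\end{proposition}

\begin{proof}
A vector $v\in\CC^{n+1}$ is a section of $T_{\PP^n}(-1)$, and its image under $dF$ is the partial derivative $F_v\in S_{d-1}$.
Since $X$ is smooth, the forms $F_v$ have no common zero on $X$. By Bertini's theorem, for general $v$ the pull-back of $F_v$ to $D$ has
$(d-1)\delta$ simple zeros $y_i$, and none of them lies in the finite set $D\cap g^{-1}(\Sigma)$. Put $x_i=g(y_i)$.

Pull \eqref{ext} back to $D$. Away from the $y_i$, the section $w=v/F_v$ lifts $1\in H^0(\cO_D)$. Choose a lift $w_i$ of $1$ near each $y_i$.
The class $\xi|_D$ is represented by the principal parts of the sections $w-w_i$ of $g^*T_X(-d)$, and these have at most simple poles.
Hence the trace in \eqref{formula} is a sum of residues at the $y_i$.

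Let $z$ be a local coordinate at $y_i$, and trivialize the fiber of $\cO_X(1)$ at $x_i$ by a vector $\hat x_i$. Let $\nu_i$ and $\tau_i$ be the values at $y_i$ of
$z(w-w_i)$ and $dg(\partial/\partial z)$; they are vectors in $T_{x_i}X$. The residue at $y_i$ is
$$
A(\hat x_i)\cdot\vol\big(\nu_i,\,\tau_i,\,dg(\tilde u_1),\dots,dg(\tilde u_q)\big).
$$
It vanishes if $\nu_i$ and $\tau_i$ are dependent. Otherwise $T_{x_i}X/\langle\nu_i,\tau_i\rangle$ has dimension $q$, and the second factor is
the pull-back of a volume form on this space under the linear map $u\mapsto dg(\tilde u)$. So each residue is either zero or elementary with center $x_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations of rational curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $C\subset X$ is a smooth free rational curve of degree $e$. Its normal bundle $N=N_{C/X}$ is globally generated, of rank $p$ and
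degree $re-2$. The scheme $R_e(X)$ is smooth at $[C]$, with tangent space $T=H^0(C,N)$. We write $\Omega_C$ for the functional of the universal family at $[C]$.

The image $\xi_C\in H^1(C,N(-d))$ of $\xi$ is the class of the extension
\begin{equation}\label{normal}
0\to N\to N_{C/\PP^n}\to\cO_C(d)\to0,
\end{equation}
and $\vol$ induces an isomorphism $(\Lambda^pN)(-r)\cong K_C$. So \eqref{formula} becomes
\begin{equation}\label{omegaC}
\Omega_C(u_1\wedge\dots\wedge u_q\otimes A)=\Tr(A\,\xi_C\wedge u_1\wedge\dots\wedge u_q).
\end{equation}

Consider the bigraded algebra $V=\Lambda T\otimes S$, with pieces $V^{k,j}=\Lambda^kT\otimes S_j$, and the algebra homomorphism with components
$$
\mu^{k,j}:V^{k,j}\longrightarrow H^0\big(C,(\Lambda^kN)(j)\big).
$$
Its kernel is an ideal $I=\bigoplus I^{k,j}$. Set $h(k,j)=h^0(C,(\Lambda^kN)(j))$. For $x\in\PP^n$, let $S_1(-x)$ be the space of linear forms vanishing at $x$.
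By a {\em rational normal curve} we mean a smooth rational curve of degree $e$ which spans a $\PP^e$.

\begin{lemma}\label{multiplication}
\begin{itemize}
\item[(i)] $\mu^{k,0}$ is surjective for every $k\geq0$.
\item[(ii)] If $C$ is a rational normal curve, then $\mu^{k,j}$ is surjective for all $k,j\geq0$.
\item[(iii)] If $C$ is strongly free, then $\mu^{k,j}$ is surjective for all $k\geq1$ and $j\geq0$.
\item[(iv)] If $C$ is strongly free and $x\notin C$, then the restriction of $\mu^{2,1}$ to $\Lambda^2T\otimes S_1(-x)$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
For line bundles $L,L'$ of nonnegative degree on $\PP^1$, the map $H^0(L)\otimes H^0(L')\to H^0(L\otimes L')$ is onto. Splitting $N$ into line bundles
gives (i). It also gives (ii), since a rational normal curve is projectively normal.

Suppose that $C$ is strongly free, and let $c\geq 1$ be the largest degree of $Q|_C$. As $N$ is a quotient of $T_X|_C$, all its degrees are at least $c$.
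The Euler sequence
$$
0\to Q^\vee|_C\to S_1\otimes\cO_C\to\cO_C(1)\to0
$$
shows that $H^0(L)\otimes S_1\to H^0(L(1))$ is onto whenever $\deg L\geq c$. Now (iii) follows from (i) by induction on $j$.

For (iv), the vector $\hat x$ defines a section of $Q|_C$ without zeros. Let $Q_x$ be the quotient of $Q|_C$ by this section. There is an exact sequence
$$
0\to Q_x^\vee\to S_1(-x)\otimes\cO_C\to\cO_C(1)\to0 .
$$
Exterior multiplication by $\hat x$ embeds $Q_x$ in $\Lambda^2Q|_C$, so the degrees of $Q_x$ are at most $2c$. The degrees of $\Lambda^2N$ are at least $2c$.
Hence $H^1(Q_x^\vee\otimes\Lambda^2N)=0$, and (iv) follows from (i).
\end{proof}

\begin{lemma}\label{injective}
If $0\leq k\leq q$ and $k+j\leq d-3$, then the map
$$
\xi_C\wedge{}:H^0\big((\Lambda^kN)(j)\big)\longrightarrow H^1\big((\Lambda^{k+1}N)(j-d)\big)
$$
is injective.
\end{lemma}

\begin{proof}
From \eqref{normal} we get an exact sequence
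$$
0\to(\Lambda^{k+1}N)(j-d)\to(\Lambda^{k+1}N_{C/\PP^n})(j-d)\to(\Lambda^kN)(j)\to0,
$$
whose connecting homomorphism is the map in question. The bundle $N_{C/\PP^n}(-1)$ is globally generated of degree $2e-2$, so the degrees of its exterior
powers are at most $2e-2$. The middle term is $\Lambda^{k+1}(N_{C/\PP^n}(-1))$ twisted by $k+1+j-d\leq-2$. Its degrees are therefore negative, and it has no sections.
\end{proof}

\begin{proposition}\label{kernel}
Let $0\leq k\leq q$ and $0\leq j\leq a$ with $k+j\leq d-3$, and assume that $\mu^{q-k,a-j}$ is surjective. If $w\in V^{k,j}$ satisfies
$\Omega_C(ww')=0$ for all $w'\in V^{q-k,a-j}$, then $w\in I^{k,j}$.
\end{proposition}

\begin{proof}
Exterior multiplication is a perfect pairing
$$
(\Lambda^{k+1}N)(j-d)\otimes(\Lambda^{q-k}N)(a-j)\longrightarrow(\Lambda^pN)(-r)\cong K_C .
$$
By \eqref{omegaC} and our assumptions, $\xi_C\wedge\mu^{k,j}(w)$ pairs to zero with every section of $(\Lambda^{q-k}N)(a-j)$. It vanishes by Serre duality,
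and then $\mu^{k,j}(w)=0$ by Lemma \ref{injective}.
\end{proof}

\begin{lemma}\label{count}
If $k,j\geq0$, $2k\leq p$ and $k+j=d-3-s$, then
$$
h(k,j)\geq\binom qk\Big(d-3-\frac{sp}{p-k}\Big)e .
$$
\end{lemma}

\begin{proof}
The bundle $\Lambda^kN$ has rank $\binom pk$ and degree $\binom{q}{k-1}(re-2)$. Riemann--Roch gives
$$
h(k,j)=\binom pk(je+1)+\binom q{k-1}(re-2)=\binom qk\frac{(pj+kr)e+p-2k}{p-k}.
$$
Here $p-2k\geq0$. Since $p=d-3+r$, we also have $pj+kr=(d-3)(p-k)-sp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{main} and \ref{gap}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume $d\geq14$ and $a\geq1$. We say that a smooth free rational curve $C\subset X$ of degree $e$ is {\em good} if one of the following holds:
\begin{itemize}
\item[(1)] $C$ is strongly free;
\item[(2)] $C$ is a rational normal curve, $r\geq3$, and either $e=1$ or $a\geq2$.
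\end{itemize}
The good curves form an open subset of $R_e(X)$.

\begin{proposition}\label{length}
Let $C$ be a good curve of degree $e$. If $\Omega_C$ is a sum of $\ell$ elementary functionals whose centers lie outside $C$, then
$$
\ell>\max\{d-1,\;2d-22\}\,e .
$$
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_\ell$ be the centers, and $T\to E_i$ the corresponding $q$-dimensional quotients. Define an algebra homomorphism
$$
\pi:V\longrightarrow\prod_{i=1}^{\ell}\Lambda E_i,\qquad w\otimes A\longmapsto\big(A(\hat x_i)\,w_i\big)_i ,
$$
where $w_i$ is the image of $w$ in $\Lambda E_i$. By assumption, $\Omega_C$ factors through the restriction of $\pi$ to $V^{q,a}$.

Call a pair $(k,j)$ {\em admissible} if $0\leq k\leq q$, $0\leq j\leq a$, $k+j\leq d-3$, and both $\mu^{k,j}$ and $\mu^{q-k,a-j}$ are surjective.
For such a pair, Proposition \ref{kernel} shows that the kernel of $\pi$ on $V^{k,j}$ lies in $I^{k,j}$. Consequently
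\begin{equation}\label{rank}
\dim\pi(V^{k,j})=h(k,j)+\dim\pi(I^{k,j}).
\end{equation}

Suppose now that $(k,j)$ and $(k',j')$ are admissible, and that we have an element $\rho\in I^{k-k',j-j'}$ such that multiplication by $\pi(\rho)$ is injective on
$\prod_i\Lambda^{k'}E_i$. Since $\rho V^{k',j'}\subset I^{k,j}$, we get from \eqref{rank} for $(k',j')$ that
$$
\dim\pi(I^{k,j})\geq\dim\pi(V^{k',j'})\geq h(k',j').
$$
On the other hand $\pi(V^{k,j})\subset\prod_i\Lambda^kE_i$. So \eqref{rank} for $(k,j)$ yields
\begin{equation}\label{key}
\ell\binom qk\geq h(k,j)+h(k',j').
\end{equation}
It remains to choose $\rho$ and the two pairs.

\smallskip
{\em Case} (1): {\em $C$ is strongly free.} We claim that the $i$-th component of $\pi$ maps $I^{2,1}$ onto $\Lambda^2E_i$. Take $w\in\Lambda^2T$ and a linear form $L$ with
$L(\hat x_i)=1$. As $x_i\notin C$, Lemma \ref{multiplication} (iv) provides $w'\in\Lambda^2T\otimes S_1(-x_i)$ such that $w\otimes L-w'\in I^{2,1}$.
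This element maps to $w_i$, which proves the claim.

It follows that for general $\rho\in I^{2,1}$, every component $\rho_i\in\Lambda^2E_i$ of $\pi(\rho)$ has maximal rank. By the hard Lefschetz theorem for exterior algebras,
multiplication by $\rho_i$ is injective on $\Lambda^{k'}E_i$ for $k'\leq\lfloor q/2\rfloor-1$. (If $q$ is odd, split off a line from $E_i$ to reduce to the symplectic case.)

Put
$$
k=\min\{\lfloor p/2\rfloor,\,d-4\},\qquad j=d-3-k,\qquad (k',j')=(k-2,j-1).
$$
Since $p\geq d-2\geq12$, we have $6\leq k\leq q-1$ and $k'\leq\lfloor q/2\rfloor-1$. Clearly $j\geq1$. From $r\leq d-1$ we get $d-4\geq r-3$ and $p\geq2r-2$. Thus $k\geq r-3$,
that is, $j\leq a$. Both pairs are therefore admissible by Lemma \ref{multiplication} (iii). Apply Lemma \ref{count} to them, with $s=0$ and $s=3$ respectively. Then \eqref{key} gives
$$
\ell\geq(d-3+G)\,e,\qquad\text{where}\quad G=\frac{k(k-1)}{(p-k)(p-k+1)}\Big(d-3-\frac{3p}{p-k+2}\Big).
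$$
We must show that $G>\max\{2,d-19\}$.

If $k=\lfloor p/2\rfloor$, then $p-k\leq k+1$ and $k+2\geq\frac{d+1}2$. The first factor of $G$ is at least
$$
\frac{k(k-1)}{(k+1)(k+2)}\geq1-\frac4{k+2}\geq\frac{d-7}{d+1},
$$
and the second exceeds $d-9$. So
$$
G>\frac{(d-7)(d-9)}{d+1}=d-17+\frac{80}{d+1}.
$$
The right side is increasing for $d\geq14$, and equals $7/3$ at $d=14$.

If $k=d-4$, then $p-k=r+1$ and
$$
G=\frac{(d-4)(d-5)(d-6)\,r}{(r+1)(r+2)(r+3)} .
$$
This decreases as the integer $r\geq 1$ increases, and $r\leq d-1$. Hence
$$
G\geq\frac{(d-1)(d-4)(d-5)(d-6)}{d(d+1)(d+2)}=d-19+\frac{144d^2-156d+120}{d(d+1)(d+2)} .
$$
The middle expression is increasing for $d\geq14$, and equals $39/14$ at $d=14$. In both cases $G>\max\{2,d-19\}$.

\smallskip
{\em Case} (2): {\em $C$ is a rational normal curve.} Let $s=1$ if $e=1$, and $s=2$ otherwise, so that $s\leq a$. The curve $C$ is cut out by forms of degree $s$. Thus a general
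$\rho\in I^{0,s}$ vanishes at none of the $x_i$, and multiplication by $\pi(\rho)$ is injective. Take $(k,j)=(r-3,a)$ and $(k',j')=(r-3,a-s)$.
These pairs are admissible by Lemma \ref{multiplication} (ii). We have $k+j=d-3$, $p-k=d$ and $2k\leq p<2d$. So \eqref{key} and Lemma \ref{count} give
$$
\ell\geq(d-3)e+(d-7)e>\max\{d-1,2d-22\}\,e .\qedhere
$$
\end{proof}

\begin{remark}
The hypothesis $a\geq1$ cannot be dropped from Proposition \ref{length}. When $a=0$, an elementary functional does not depend on its center, and Proposition \ref{polar} applied to $C$
itself gives a decomposition with at most $(d-1)e$ terms.
\end{remark}

\begin{proof}[Proof of Theorem \ref{gap}]
By Propositions \ref{general} and \ref{primitive} below, the good curves form a dense open subset $M^\circ\subset M$. Choose a countable algebraically closed field $\Bbbk\subset\CC$ over which $X$,
$M$ and $M^\circ$ are defined. Let $[C]\in M$ be a point which lies on no proper closed subset defined over $\Bbbk$, and suppose that $[C]=\sum n_i[Z_i]$ as in the statement.

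The curves $C$ and $Z_i$, the normalizations of the $Z_i$, and the surfaces and rational functions which exhibit the relation are all defined over a finitely generated extension of $\Bbbk(M)$ inside $\CC$.
Spreading out, we obtain a smooth variety $B$, a dominant morphism $B\to M^\circ$, and families of curves $\cD_0,\dots,\cD_t$ over $B$ with the following properties.
The family $\cD_0$ is the pull-back of the universal curve. For $i\geq 1$, each fiber of $\cD_i$ has degree $\deg Z_i$, and its image in $X$ differs from that of the corresponding fiber of $\cD_0$. Finally,
$[\cD_0]=\sum n_i[\cD_i]$ in $\CH_*(B\times X)\otimes\QQ$. Replacing $B$ by a smooth locally closed subvariety, we may assume that $B\to M^\circ$ is \'etale.

Pick $b\in B$, and let $C_b$ be the corresponding good curve. Then $T_bB=H^0(N_{C_b/X})$, and \eqref{mumford} gives
$$
\Omega_{C_b}=\sum_{i=1}^tn_i\,\Omega_b^{\cD_i}.
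$$
By Proposition \ref{polar} with $\Sigma=C_b$, the right side is a sum of at most $(d-1)\sum\deg Z_i$ elementary functionals with centers outside $C_b$. Proposition \ref{length} now shows that
$$
(d-1)\sum_i\deg Z_i>\max\{d-1,2d-22\}\,e,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
An effective cycle $Z$ rationally equivalent to $C$ has degree $e$. If $Z\neq C$, then $C$ is not a component of $Z$, and the degrees of the components of $Z$ add up to at most $e$.
This contradicts Theorem \ref{gap}, and Theorem \ref{main} follows.

In part (a) of the corollary, $C$ is not a component of $D$ because $\deg D<e$. If $C+D$ were equivalent to an effective cycle $Z$ not containing $C$, then $[C]=[Z]-[D]$ would be a relation
of total degree at most $e+2\deg D\leq(2-\frac{20}{d-1})e$, which is impossible. In part (b), if $[C]-[D]=[Z]$ with $Z$ effective, then $Z+D=C$ by Theorem \ref{main}, so $D$ is $0$ or $C$.
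The last assertion follows from (b) and Proposition \ref{primitive}, on fixing $D$ and letting $e$ grow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strongly free curves in hypersurfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with general hypersurfaces, for which we need two known results. By \cite{ry}, if $X$ is general and $d\leq n-2$, then $R_e(X)$ is irreducible for every $e$.
By \cite{cr}, if $X$ is general and $3\leq d\leq n$, then for every $1\leq e\leq n$ it contains a rational normal curve of degree $e$ whose normal bundle in $X$ is {\em balanced}.
This means that any two of its degrees differ by at most $1$.

\begin{proposition}\label{general}
Suppose that $X$ is general, $r\geq3$ and $a\geq1$. Then for every $e\geq1$, a general member of $R_e(X)$ is good.
\end{proposition}

\begin{proof}
Since $R_e(X)$ is irreducible, one good curve of each degree is enough.

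For $e\leq n$, let $C$ be a rational normal curve of degree $e$ with balanced normal bundle $N$. It is free, because $\deg N=re-2>0$. The degrees of $Q|_C$ are $0$ or $1$.
If $re\geq n$, then $\deg N\geq p$, so all degrees of $N$, and hence of $T_X|_C$, are positive. In this case $C$ is strongly free.
If $re<n$ and $e\geq2$, then $a=n+1-2r\geq2$. So $C$ satisfies condition (2) whenever $re<n$.

Every $e>n$ is a sum of integers between $\frac n2$ and $n$, and we have just found strongly free curves of all these degrees. It therefore suffices to produce, from strongly free curves $C_1$ and $C_2$,
a strongly free curve of degree $\deg C_1+\deg C_2$. Deform $C_1$ and $C_2$ so that both pass through a general point of $X$. Glue them there to get a map from a nodal curve, which can be smoothed.
Let $\cE$ be the pull-back of $T_X\otimes Q^\vee$ to the nodal curve, and $y$ a smooth point. As $\cE$ is globally generated on both components, $H^1(\cE\otimes\cO(-y))=0$.
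The same vanishing holds on a general smoothing, which is therefore strongly free. A general deformation of it is an embedding.
\end{proof}

For arbitrary $X$ we use the Grauert--M\"ulich theorem, in the form found in \cite{prt,lr}. We include the short proof. Call an irreducible component $H$ of $\Mor(\PP^1,X)$ consisting of nonconstant maps
{\em primitive} if $f\mapsto f(\infty)$ is a dominant map $H\to X$ with irreducible general fiber. A component of $R_e(X)$ is primitive exactly when the corresponding component of $\Mor(\PP^1,X)$ is.
Note that $\operatorname{Pic}X$ is generated by $\cO_X(1)$.

\begin{lemma}\label{gm}
Let $\cE$ be a slope semistable vector bundle on $X$, and let $f$ be a general member of a primitive component $H$. If $e_1\geq e_2\geq\cdots$ are the degrees of $f^*\cE$, then
$e_k-e_{k+1}\leq1$ for all $k$.
\end{lemma}

\begin{proof}
Replace $H$ by the open subset of free maps for which $f^*\cE$ has the generic splitting type. The evaluation map $ev:H\times\PP^1\to X$ is smooth, with irreducible general fiber.
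Its relative tangent bundle restricts on $\{f\}\times\PP^1$ to an extension of $T_{\PP^1}$ by the kernel of $H^0(f^*T_X)\otimes\cO\to f^*T_X$. All degrees of this kernel equal $-1$.

Suppose that $e_k-e_{k+1}\geq2$. The first $k$ summands form a subbundle $\cK\subset ev^*\cE$, which defines a map over $X$ from $H\times\PP^1$ to the Grassmann bundle of $\cE$. The derivative of this map
along the fibers of $ev$ is a homomorphism from the relative tangent bundle to $\mathcal{H}om(\cK,ev^*\cE/\cK)$. On each $\{f\}\times\PP^1$ the degrees of the target are at most $-2$, so the derivative is zero.

Hence $\cK$ descends to a rational section of the Grassmann bundle over $X$. This section is defined outside a subset of codimension $2$, which a general $f$ avoids. We obtain a subsheaf of $\cE$ of rank $k$ whose
pull-back by $f$ has degree $e_1+\dots+e_k$. This contradicts semistability.
\end{proof}

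\begin{proposition}\label{primitive}
A general member of a primitive component of degree $e\geq n^3$ is strongly free. Moreover, $R_e(X)$ has a primitive component for infinitely many $e$.
\end{proposition}

\begin{proof}
The tangent bundle of a smooth Fano hypersurface of dimension at least $3$ is stable \cite{pw}. The bundle $Q$, of rank $n$ and determinant $\cO_X(1)$, is stable as well. Indeed, a subsheaf of rank $0<k<n$ and positive degree would give a
nonzero section of $(\Lambda^kQ)(-1)\cong\Lambda^{n-k}Q^\vee$. But this bundle is the kernel of the Koszul map $\Lambda^{n-k}S_1\otimes\cO_X\to\Lambda^{n-k-1}S_1\otimes\cO_X(1)$, which is injective on global sections.

By Lemma \ref{gm}, for a general member $f$ of a primitive component, the degrees of $f^*T_X$ are at least $\frac{re}{n-1}-\frac{n-2}2$, and those of $f^*Q$ are at most $\frac en+\frac{n-1}2$.
The first number exceeds the second when $e\geq n^3$.

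For the existence, let $e_0$ be the degree of a free rational curve in $X$. Let $x$ be the generic point of $X$, regarded as a point over an algebraic closure of $\CC(X)$. Over this field, let $P_1,\dots,P_t$ be the irreducible components of the
space of free maps of degree $e_0$ which send $\infty$ to $x$. Fix $m\geq2$ and put $e=mte_0$. Consider the $1$-pointed stable maps obtained by attaching $m$ members of each $P_i$ to a component which carries the marked point
and is contracted to $x$. They form an irreducible, Galois invariant subset of the fiber over $x$ of the evaluation map on the Kontsevich space $\overline{\mathcal M}_{0,1}(X,e)$.

The fiber is smooth along this subset, since the pull-back of $T_X$ is globally generated. So the subset lies on a unique irreducible component of the fiber, and this component is Galois invariant. Its general member is a free map
with irreducible domain. It therefore determines a primitive component of $\Mor(\PP^1,X)$ of degree $e$. For $e\geq n^3$ a general member of this component is strongly free, hence an embedding, and we get a primitive component of $R_e(X)$.
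\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dimension of the fibers of $R_e(X)\to\CH_1(X)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We end with a weaker statement which includes the case $n=2d-1$ and the degrees $4\leq d<14$. It implies that $M$ is not uniruled, and so it recovers the theorem of \cite{beheshti}
quoted in the introduction.

\begin{theorem}\label{countable}
Let $X\subset\PP^n$, $n\geq5$, be a smooth hypersurface of degree $d\geq4$ with $\frac{n+1}2\leq d\leq n$. Let $M$ be an irreducible component of $R_e(X)$ whose curves sweep out $X$.
Assume either that $d\leq n-3$, or that $M$ is primitive and $e\geq n^3$. Then a very general curve in $M$ is rationally equivalent to at most countably many curves in $M$.
\end{theorem}

\begin{proof}
Let $C$ be general in $M$, and let $u\in T=H^0(N_{C/X})$ be a vector whose contraction with $\Omega_C$ is zero. We claim that $u=0$.
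If $d\leq n-3$, then $1+a\leq d-3$. Proposition \ref{kernel} with $(k,j)=(1,a)$ and Lemma \ref{multiplication} (i) then give $Au=0$ for every $A\in S_a$, so $u=0$.
In the other case $C$ is strongly free, and the claim follows from Proposition \ref{kernel} with $(k,j)=(1,0)$ and Lemma \ref{multiplication} (iii).

Choose $\Bbbk$ and a very general $C$ as in the proof of Theorem \ref{gap}, and let $C'$ in $M$ be rationally equivalent to $C$. Let $\Gamma\subset M\times M$ be the smallest closed subvariety defined over $\Bbbk$ which contains
$([C],[C'])$, and let $p_1,p_2:\Gamma\to M$ be the projections. The map $p_1$ is dominant. The rational equivalence spreads out over a variety dominating $\Gamma$. So by \eqref{mumford}, the two families of curves over $\Gamma$ have the same
functional at a general point.

Let $\eta$ be a tangent vector to $\Gamma$ at such a point with $dp_2(\eta)=0$. By \eqref{formula}, contraction with $\eta$ kills the functional of the second family, and hence that of the first. Since $dp_1$ is surjective, the claim gives $dp_1(\eta)=0$,
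and so $\eta=0$. Thus $p_2$ is generically finite onto its image, and $\dim\Gamma=\dim M$. It follows that the coordinates of $[C']$ are algebraic over the countable field generated over $\Bbbk$ by those of $[C]$.
There are only countably many such points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beheshti} R.~Beheshti, {\em Nonuniruledness results for spaces of rational curves in hypersurfaces}, Algebra Number Theory 6 (2012).

\bibitem{bk} R.~Beheshti and N.~Mohan Kumar, {\em Spaces of rational curves in complete intersections}, arXiv:1101.3797; Compos. Math. 149 (2013).

\bibitem{bs} S.~Bloch and V.~Srinivas, {\em Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{ccg} E.~Carlini, M.~V.~Catalisano and A.~V.~Geramita, {\em The solution to the Waring problem for monomials and the sum of coprime monomials}, J. Algebra 370 (2012).

\bibitem{cls} X.~Chen, J.~D.~Lewis and M.~Sheng, {\em Rationally inequivalent points on hypersurfaces in $\PP^n$}, Adv. Math. 384 (2021).

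\bibitem{cr} I.~Coskun and E.~Riedl, {\em Normal bundles of rational curves on complete intersections}, Commun. Contemp. Math. 21 (2019); arXiv:1705.08441.

\bibitem{djs} A.~J.~de Jong and J.~Starr, {\em Cubic fourfolds and spaces of rational curves}, Illinois J. Math. 48 (2004).

\bibitem{elv} H.~Esnault, M.~Levine and E.~Viehweg, {\em Chow groups of projective varieties of very small degree}, Duke Math. J. 87 (1997).

\bibitem{hrs} J.~Harris, M.~Roth and J.~Starr, {\em Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. 571 (2004).

\bibitem{ik} A.~Iarrobino and V.~Kanev, {\em Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{jlr} E.~Jovinelly, B.~Lehmann and E.~Riedl, {\em Finding large families of rational curves through Bend-and-Break}, arXiv:2608.27696.

\bibitem{kollar} J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

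\bibitem{lr} B.~Lehmann and E.~Riedl, {\em Restricted tangent bundles for general free rational curves}, Int. Math. Res. Not. IMRN (2023).

\bibitem{lewis} J.~D.~Lewis, {\em Towards a generalization of Mumford's theorem}, J. Math. Kyoto Univ. 29 (1989).

\bibitem{mumford} D.~Mumford, {\em Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem{paranjape} K.~H.~Paranjape, {\em Cohomological and cycle-theoretic connectivity}, Ann. of Math. 139 (1994).

\bibitem{prt} A.~Patel, E.~Riedl and D.~Tseng, {\em Moduli of linear slices of high degree smooth hypersurfaces}, Algebra Number Theory 18 (2024).

\bibitem{pw} T.~Peternell and J.~A.~Wi\'sniewski, {\em On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. 4 (1995).

\bibitem{ry} E.~Riedl and D.~Yang, {\em Kontsevich spaces of rational curves on Fano hypersurfaces}, J. Reine Angew. Math. 748 (2019); arXiv:1409.3802.

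\bibitem{schoen} C.~Schoen, {\em On Hodge structures and non-representability of Chow groups}, Compositio Math. 88 (1993).

\bibitem{tz} Z.~Tian and H.~R.~Zong, {\em One-cycles on rationally connected varieties}, Compos. Math. 150 (2014).

\bibitem{voisin} C.~Voisin, {\em Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales}, Math. Ann. 299 (1994).

\bibitem{yu} C.~Yu, {\em Dimensions of Fano schemes of lines on hypersurfaces}, arXiv:2610.38812.

\end{thebibliography}

\end{document}
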